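\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{{\partial\mathbb D}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\di}{\,\mathrm d}

\title[Slits omitted by support points]{Slits omitted by support points of the class of univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the slit omitted by a support point of the class $\cS$ can have the maximal radial angle $\pi/4$ without being a half-line. We also determine which of these slits remain extremal under all small analytic perturbations, and we prove that on a large scale they can wind about the origin in any prescribed way. This answers in the negative the half-line question of Duren, Leung and Schiffer, and Duren's questions on monotonicity and on radial asymptotes.
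\end{abstract}

\maketitle

\section{Introduction}

Linear extremal problems for univalent functions have been studied by variational methods since the work of Schiffer and Goluzin, and the shape of the extremal domains is one of the oldest themes of this theory, see, e.g., \cite{BW,Brown1,Brown2,DurenArcs,Duren,DLS,Pearce,Pfluger}.

Let $\cS$ be the class of all univalent functions $f$ in $\D:=\{z:|z|<1\}$ with $f(0)=0$ and $f'(0)=1$. By a \textsl{functional} we always mean a continuous complex-linear functional on $\Hol(\D)$. A function $f\in\cS$ is a \textsl{support point} if it maximizes $\re L$ over $\cS$ for some functional $L$ which is not constant on $\cS$. The complement of $f(\D)$ is then an \textsl{analytic slit}, i.e., a set
$$
\Gamma=\{1/\gamma(s):0<s\le1\},
$$
where $\gamma$ is holomorphic and injective near $[0,1]$ and $\gamma(0)=0$. Such a slit has an asymptote at infinity. Its \textsl{radial angle} $\alpha(s):=\arg\big(\gamma'(s)/\gamma(s)\big)$ is the angle between the radius vector and the tangent. For support points, $|\alpha|<\pi/4$ except possibly at the tip $1/\gamma(1)$, see Section~\ref{S_support}.

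The explicitly known examples suggest much more rigidity. Pearce~\cite{Pearce} found support points with radial angle $\pm\pi/4$ at the tip, and their slits are half-lines. For point evaluations, Brown~\cite{Brown1} showed that the argument and the radial angle are monotonic along the slit. The following questions about an arbitrary support point have, to our knowledge, remained open.
\begin{itemize}
\item[(Q1)] If the radial angle at the tip is $\pm\pi/4$, must the slit be a half-line?
\item[(Q2)] Must the argument, or the radial angle, be monotonic along the slit?
\item[(Q3)] If the asymptote is radial, must the function be a rotation of the Koebe function $k(z):=z/(1-z)^2$?
\end{itemize}
Question (Q1) goes back to Duren, Leung and Schiffer~\cite{DLS}; for affirmative results under additional restrictions see that paper and, for the Montel class, \cite{DS}. Questions (Q2) and (Q3) are due to Duren, see \cite{DurenArcs} and \cite[Chapter~6]{HL}.

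We prove that all three answers are negative. For an analytic slit $\Gamma$, let $f_\Gamma$ be the unique function in $\cS$ mapping $\D$ onto $\C\setminus c\,\Gamma$ for some $c>0$. We call $\Gamma$ a \textsl{support slit} if $f_\Gamma$ is a support point. We write $\Gamma_n\to\Gamma$ if these slits have parametrizations such that $\gamma_n\to\gamma$ uniformly in a fixed complex neighbourhood of $[0,1]$. Up to rotation and dilation, Pearce's half-line is the slit $\Gamma_0$ given by $\gamma(s)=1-e^{i\pi s/2}$. Our first result describes all nearby support slits with maximal radial angle.

\begin{theorem}\label{TH_angle}
Let $\Gamma_n\to\Gamma_0$ be analytic slits having radial angle $\pi/4$ at the tip. Then, for all large $n$, $\Gamma_n$ is a support slit if and only if its asymptote is parallel to its tangent at the tip. In particular, for all small real $\varepsilon\ne0$,
\begin{equation}\label{EQ_example}
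\gamma(s)=1-\big(1+\varepsilon s^2(1-s)^2\big)e^{i\pi s/2}
\end{equation}
defines a support slit which has radial angle $\pi/4$ at the tip and is not a half-line.
\end{theorem}

A support slit is \textsl{non-terminal} if it is a proper subset of another support slit. For example, radial half-lines are non-terminal. It turns out that non-terminal slits are exactly the interior points of the set of support slits.

\begin{theorem}\label{TH_open}
For a support slit $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is non-terminal;
\item[(ii)] whenever $\Gamma_n\to\Gamma$, $\Gamma_n$ is a support slit for all large $n$;
\item[(iii)] whenever $\Gamma_n\to\Gamma$, for all large $n$ there is a functional $L_n$ such that $f_{\Gamma_n}$ is the only maximizer of $\re L_n$ over $\cS$.
\end{itemize}
\end{theorem}

\begin{remark}
By (iii), a non-terminal support slit gives an exposed point of $\cS$. We do not decide whether every terminal support point is an extreme point of $\cS$.
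\end{remark}

Since $\gamma(\delta s)/\delta\to\gamma'(0)s$ as $\delta\to0^+$, Theorem~\ref{TH_open} applied to a radial half-line shows that the germ of a support slit at infinity is arbitrary. This settles (Q3).

\begin{corollary}
For every analytic slit, the tail $\{1/\gamma(s):0<s\le\delta\}$ is a support slit for all small $\delta>0$. In particular, the arc of a hyperbola $\{1/s+is/2:0<s\le\delta\}$, whose asymptote is radial, is a support slit for all small $\delta>0$.
\end{corollary}

Our last result is not of a local nature.

\begin{theorem}\label{TH_wind}
Let $\phi:[1,2]\to\mathbb R$ be continuous and let $\varepsilon>0$. For every sufficiently large $R$ there is a support point $f$ such that, for a continuous branch of the argument on the slit $\C\setminus f(\D)$,
$$
\Big|\arg w-\phi\Big(\frac{\log|w|}{\log R}\Big)\Big|<\varepsilon\quad\text{whenever }R\le|w|\le R^2.
$$
The corresponding functional can be taken to be a finite linear combination of Taylor coefficients.
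\end{theorem}

Thus a support slit can make any number of turns about the origin and reverse its direction of rotation any number of times. Since $\tan\alpha=\mathrm d\arg w/\mathrm d\log|w|$, the radial angle changes sign at each reversal. This settles both parts of (Q2).

Theorems~\ref{TH_angle} and~\ref{TH_open} are proved by starting from the slit and constructing a functional for which it solves Schiffer's differential equation. The difficulty is to show that this solution is a global maximizer. For this we treat Loewner's equation as a control system. This point of view, and the relation between Schiffer's equation and Pontryagin's principle, are well established, see \cite{FS,Prokhorov,Roth}. The second variation of Loewner's equation at the Koebe function was used by Bombieri~\cite{Bombieri}. In Section~\ref{S_param} we study it at an arbitrary support point, adapting Jacobi's conjugate point argument.

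We mention two further related results. The fact that a tail of a support slit is again a support slit is known, see Pell~\cite{Pell}. For the class $\Sigma$, where the area theorem applies directly, analytic slit mappings were studied as support points by Abu-Muhanna and Leung~\cite{AML}.

\section{Support points and Schiffer's equation}\label{S_support}

Here we collect the facts on linear problems that we need. Standard properties of $\cS$, such as the growth and distortion theorems and the Grunsky inequalities, can be found in \cite{Duren,Pommerenke}.

Every functional satisfies $|L(h)|\le M\max_{|z|\le r}|h(z)|$ for some $M>0$ and $r<1$, and hence extends to functions holomorphic near $\{|z|\le r\}$. We write $L_n\to L$ if $L_n-L$ satisfies such a bound with a fixed $r$ and with $M=M_n\to0$. Since $z+\varepsilon z^n\in\cS$ for $n\ge2$ and small $\varepsilon$, a functional which is constant on $\cS$ vanishes on $f^2$ for all $f\in\cS$.

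We say that $f\in\cS$ \textsl{omits} $\Gamma$ if $f(\D)=\C\setminus\Gamma$. Let $f$ omit an analytic slit with parametrization $\gamma$, and put
\begin{equation}\label{EQ_P}
P_{L,f}(x):=L\Big(\frac{xf^2}{xf-1}\Big)=L(f)+L\Big(\frac1{x-1/f}\Big),
\end{equation}
$$
\omega(s):=P_{L,f}(\gamma(s))\Big(\frac{\gamma'(s)}{\gamma(s)}\Big)^2 .
$$
The function $P_{L,f}$ is holomorphic near $\gamma([0,1])$, with $P_{L,f}(0)=0$ and $P'_{L,f}(0)=-L(f^2)$. In the variable $w=1/\gamma(s)$, the expression $\omega\di s^2$ is Schiffer's quadratic differential $L\big(f^2/(f-w)\big)\di w^2/w^2$.

\begin{theorem}[\cite{Pfluger,BW}, see also {\cite[Chapter~10]{Duren}}]\label{TH_Schiffer}
Let $L$ be non-constant on $\cS$ and let $f$ maximize $\re L$ over $\cS$. Then $f$ omits an analytic slit, $|\alpha|<\pi/4$ on $(0,1)$, and
\begin{equation}\label{EQ_Schiffer}
\omega>0\ \text{ on }(0,1),\qquad L(f^2)\ne0.
\end{equation}
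\end{theorem}

\begin{definition}
A pair $(L,f)$ is \textsl{critical} if $f\in\cS$ omits an analytic slit and $\omega\ge0$ on $(0,1]$. It is \textsl{regular} if, in addition, $\omega>0$ on $(0,1]$ and $L(f^2)\ne0$.
\end{definition}

The function $P_{L,f}$ can be prescribed freely.

\begin{lemma}\label{LM_real}
Let $f\in\cS$ omit an analytic slit, and let $P$ be holomorphic near $E:=\gamma([0,1])$ with $P(0)=0$. Let $C$ be a positively oriented smooth Jordan curve around $E$, on and inside which $P$ is holomorphic. Then
$$
\Lambda_{f,P}(h):=-\frac1{2\pi i}\int_C h\big(f^{-1}(1/y)\big)P(y)\di y
$$
is a functional $L$ with $P_{L,f}=P$. Any other such functional differs from it by $c_0h(0)+c_1h'(0)$ with constant $c_0,c_1$.
\end{lemma}

\begin{proof}
For $x\in E$ and $h=f+1/(x-1/f)$ we have $h(f^{-1}(1/y))=1/y+1/(x-y)$. Hence $\Lambda_{f,P}(h)=P(x)-P(0)=P(x)$. Further, $P_{L,f}(x)=-\sum_{j\ge2}L(f^j)x^{j-1}$ near $0$, and polynomials in $f$ are dense in $\Hol(\D)$ by Runge's theorem. So $L$ is determined by $P_{L,f}$, $L(1)$ and $L(f)$.
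\end{proof}

The terms $c_0h(0)+c_1h'(0)$ are constant on $\cS$ and affect none of the properties of $(L,f)$ considered below.

\begin{remark}\label{RM_conv}
Let $\Gamma_n\to\Gamma$. By Carath\'eodory's kernel theorem, $f_n:=f_{\Gamma_n}\to f:=f_\Gamma$ and the dilation factors $c$ converge. We may therefore assume that $f_n$ omits $\Gamma_n$ and $f$ omits $\Gamma$. Suppose that $P_n(0)=0$ and that $P_n\circ\gamma_n\to P\circ\gamma$ uniformly in a complex neighbourhood of $[0,1]$. Then $P_n\to P$ uniformly near $E$. Moreover, $f_n^{-1}(1/y)\to f^{-1}(1/y)$ uniformly on a fixed contour $C$. By Cauchy's estimates, $\Lambda_{f_n,P_n}\to\Lambda_{f,P}$.
\end{remark}

\section{Parametric representation and second variation}\label{S_param}

Put $p(z,\lambda):=(\lambda+z)/(\lambda-z)$. A \textsl{control} is a measurable function $\kappa:[0,\infty)\to\T$. All Loewner chains are normalized by $f_t(0)=0$, $f_t'(0)=e^t$.

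\begin{theorem}[see {\cite[Chapter~3]{Duren}, \cite[Chapter~6]{Pommerenke}}]\label{TH_Loewner}
\
\begin{itemize}
\item[(i)] For every control $\kappa$, the solution of
\begin{equation}\label{EQ_Loewner}
\partial_t\varphi_t=-\varphi_t\,p(\varphi_t,\kappa(t)),\qquad\varphi_0(z)=z,
\end{equation}
satisfies $|\varphi_t(z)|\le|z|$ and $e^t\varphi_t\in\cS$, and $e^t\varphi_t$ tends to some $f\in\cS$ as $t\to\infty$. We say that $\kappa$ generates $f$. If $e^{-t}f_t$ is generated by $\kappa(t+\cdot)$, then $(f_t)$ is a Loewner chain, $f=f_t\circ\varphi_t$, and $\partial_tf_t=zf_t'\,p(z,\kappa(t))$ for a.e.~$t$.
\item[(ii)] If $f\in\cS$ omits an analytic slit, then it is generated by a continuous control $\kappa$. The complements of $f_t(\D)$ run through all tails of the slit, and $f_t(\kappa(t))$ is the tip of the tail.
\item[(iii)] The functions generated by controls are dense in $\cS$. Every sequence of Loewner chains has a subsequence converging, locally uniformly in $\D$ for each $t$, to a Loewner chain.
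\end{itemize}
\end{theorem}

In case (ii), $(f_t)$ is the only Loewner chain starting at $f$. Indeed, a simply connected proper subdomain of $\C$ containing $f(\D)$ is the complement of a tail, which is determined by the conformal radius. Hence the control generating $f$ is also unique, up to a null set.

For a critical pair $(L,f)$ and $\lambda\in\T$, define
$$
Z(t,\lambda):=\frac{2e^tf'\varphi_t^2}{\varphi_t'\,(\lambda-\varphi_t)}\in\Hol(\D),\qquad
\Ham(t,\lambda):=\re L\big(Z(t,\lambda)\big).
$$
The growth and distortion theorems give $\varphi_t=e^{-t}f\,(1+O(e^{-t}))$ and $f'/\varphi_t'=f_t'\circ\varphi_t=e^t(1+O(e^{-t}))$. Therefore
\begin{equation}\label{EQ_tail}
Z(t,\lambda)=2f^2/\lambda+O(e^{-t}),\qquad t\ge0,
\end{equation}
on compact subsets of $\D$, with constants independent of $f$. The same is true after differentiating any fixed number of times in $\arg\lambda$. Thus the Hamiltonian $\Ham$ and its derivatives in $\arg\lambda$ extend continuously to $[0,\infty]\times\T$, with $\Ham(\infty,\lambda)=2\re\big(L(f^2)/\lambda\big)$.

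The first part of the next lemma is the passage from Schiffer's equation to Pontryagin's principle, cf.~\cite{Roth}. For analyticity of $\kappa$ in the case of general analytic slits, see~\cite{EE}.

\begin{lemma}\label{LM_PMP}
Let $(L,f)$ be critical. Then $\kappa(t)$ minimizes $\Ham(t,\cdot)$ for every $t\ge0$. If \eqref{EQ_Schiffer} holds, then:
\begin{itemize}
\item[(i)] for $t\in(0,\infty]$, and also for $t=0$ if the pair is regular, $\Ham(t,\cdot)$ has only one minimum point, and its second derivative there is positive;
\item[(ii)] $\kappa$ and $t\mapsto\varphi_t$ are real-analytic on $(0,\infty)$, the latter with values in the Banach space $\mathcal B$ of bounded holomorphic functions in $\{|z|<r'\}$, for any $r'<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $t<\infty$ and put $F:=1/f_t$. Since $\gamma^{-1}\circ F$ is real on $\T$, the function $F$ extends holomorphically across $\T$. Its derivative has exactly two zeros on $\T$, both simple, corresponding to the ends of the slit. They are $\kappa(t)$ and the zero of $F$. Consequently,
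$$
W(\zeta):=-\Big(\frac{\zeta F'(\zeta)}{F(\zeta)}\Big)^2P_{L,f}(F(\zeta))
$$
is holomorphic near $\T$, and $W(\kappa(t))=0$. If $F(e^{i\vartheta})=\gamma(s)$ with $s>0$, then $W(e^{i\vartheta})=\omega(s)(\mathrm ds/\mathrm d\vartheta)^2$. So $W\ge0$ on $\T$.

The function
$$
\Big(\frac{\zeta f_t'(\zeta)}{f_t(\zeta)}\Big)^2\frac{f_t(z)^2}{f_t(\zeta)-f_t(z)}-\frac{z^2f_t'(z)}{\zeta-z}
$$
is holomorphic in $\D\times\D$, because the poles on the diagonal cancel. Substitute $\varphi_t$ for $z$ and apply $L$. We see that $W-A$ extends holomorphically to $\overline\D$, where
$$
A(\zeta):=L\Big(\frac{\varphi_t^2\,f_t'\circ\varphi_t}{\zeta-\varphi_t}\Big)
$$
is holomorphic for $|\zeta|\ge1$, including $\infty$. Then $W(\zeta)-A(\zeta)-\overline{A(1/\bar\zeta)}$ is holomorphic in $\overline\D$ and real on $\T$, so it is constant. Since $\Ham(t,\cdot)=2e^t\re A$, we obtain
$$
\Ham(t,\lambda)-\Ham(t,\kappa(t))=e^tW(\lambda)\ge0,\qquad\lambda\in\T.
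$$

Under the assumptions of (i), the only zero of $P_{L,f}$ on $F(\T)$ is the simple zero at the origin. Hence the only zero of $W$ on $\T$ is $\kappa(t)$, and it is exactly double. For $t=\infty$, (i) follows from $L(f^2)\ne0$.

To prove (ii), take $r'$ larger than the radius $r$ in the bound for $L$, and fix $t_0>0$. By definition, $e^{-t}\Ham(t,\lambda)$ is the value at $(\varphi_t,\lambda)$ of a function which is real-analytic near $(\varphi_{t_0},\kappa(t_0))$ in $\mathcal B\times\T$. By (i) and the implicit function theorem, $\kappa(t)=\mathcal K(\varphi_t)$ for $t$ near $t_0$, with $\mathcal K$ real-analytic. So near $t_0$, \eqref{EQ_Loewner} is an autonomous ODE in $\mathcal B$ with real-analytic right-hand side, and its solution is real-analytic.
\end{proof}

Let $\mathrm dm:=e^{-t}\di t$ on $[0,\infty)$, and let $\|\cdot\|$ be the norm of the real space $L^2(m)$. For a critical pair, put
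$$
a(t):=\tfrac12\,\partial_\vartheta^2\Ham(t,\kappa(t)e^{i\vartheta})\big|_{\vartheta=0},\qquad
X_t:=\partial_\vartheta Z(t,\kappa(t)e^{i\vartheta})\big|_{\vartheta=0},
$$
and $K(t,\tau):=\re L(X_tX_\tau'/f')$ for all $t,\tau\ge0$. The functions $a$ and $K$ are bounded, so
$$
B(\theta):=\int_0^\infty a\,\theta^2\di m-\iint_{t<\tau}K(t,\tau)\,\theta(t)\theta(\tau)\di m(t)\di m(\tau)
$$
is a continuous quadratic form on $L^2(m)$. If \eqref{EQ_Schiffer} holds, Lemma~\ref{LM_PMP}\,(i) shows that $\kappa$ and $a$ extend continuously to $t=\infty$ and that $a>0$ on $(0,\infty]$. For a regular pair, $a>0$ on $[0,\infty]$.

\begin{lemma}\label{LM_second}
Let $(L,f)$ be critical, and let $g$ be generated by $\kappa e^{i\theta}$, where $\theta$ is real and $\|\theta\|_\infty\le\pi$. Then $g-f=O(\|\theta\|)$ on compact subsets of $\D$, and
\begin{equation}\label{EQ_second}
\re L(f-g)=B(\theta)+O\big(\|\theta\|_\infty\|\theta\|^2\big).
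\end{equation}
The constant in \eqref{EQ_second} depends only on the numbers $M$ and $r$ in the bound for~$L$.
\end{lemma}

\begin{proof}
Let $(g_t)$ be the chain generated by $\kappa e^{i\theta}$, and put $G_t:=g_t\circ\varphi_t\in\cS$. Then $G_0=g$ and $G_t\to f$ as $t\to\infty$. With $Y_t:=Z(t,\kappa(t)e^{i\theta(t)})-Z(t,\kappa(t))$, the two equations in Theorem~\ref{TH_Loewner}\,(i) give $\partial_tG_t=e^{-t}Y_tG_t'/f'$ a.e. Thus
$$
G_t=f-\int_t^\infty Y_\tau\,\frac{G_\tau'}{f'}\di m(\tau).
$$
On each compact subset of $\D$, with universal constants, $X_t$ and $G_t'/f'$ are bounded and $Y_t=\theta(t)X_t+O(\theta(t)^2)$. Hence $G_t=f+O(\|\theta\|)$. Substituting this in the integral equation twice, and using Cauchy's estimates, we get
$$
f-g=\int_0^\infty Y_t\di m(t)-\iint_{t<\tau}\frac{Y_tY_\tau'}{f'}\di m(t)\di m(\tau)+O(\|\theta\|^3).
$$
Finally, $\re L(Y_t)=a(t)\theta(t)^2+O(|\theta(t)|^3)$, because $\kappa(t)$ minimizes $\Ham(t,\cdot)$.
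\end{proof}

\begin{definition}
A regular pair is \textsl{non-degenerate} if $B(\theta)>0$ for all $\theta\in L^2(m)\setminus\{0\}$.
\end{definition}

\begin{proposition}\label{PR_trunc}
Let $(L,f)$ be a critical pair satisfying \eqref{EQ_Schiffer}, and suppose that $f$ is a local maximizer of $\re L$ on $\cS$. For $T>0$ put
$$
f^{[T]}:=e^{-T}f_T,\qquad L^{[T]}(h):=L(e^Th\circ\varphi_T).
$$
Then $(L^{[T]},f^{[T]})$ is non-degenerate. If $f$ is a global maximizer, then $f^{[T]}$ is the only maximizer of $\re L^{[T]}$ over $\cS$.
\end{proposition}

\begin{proof}
We have $P_{L^{[T]},f^{[T]}}(x)=P_{L,f}(e^{-T}x)$, so the new pair is regular. By \eqref{EQ_second} and local maximality, $B(\theta)\ge0$ for bounded $\theta$, and hence on all of $L^2(m)$.

If a control $\lambda$ generates $g$, then $e^Tg\circ\varphi_T$ is generated by the control equal to $\kappa$ on $[0,T)$ and to $\lambda(\cdot-T)$ afterwards. Comparing the expansions \eqref{EQ_second} for the two pairs, we see that the form of the new pair is, after a shift of time, the restriction of $B$ to functions vanishing on $[0,T)$.

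Let $\theta$ be such a function with $B(\theta)=0$. Then $\theta$ minimizes $B$ on the whole of $L^2(m)$. Therefore, for a.e.\ $t>0$,
\begin{equation}\label{EQ_Jacobi}
2a(t)\theta(t)=J(t)+\int_0^t\big(K(\tau,t)-K(t,\tau)\big)\theta(\tau)\di m(\tau),
\end{equation}
where
$$
J(t):=\int_0^\infty K(t,\tau)\theta(\tau)\di m(\tau)=\re L\Big(\frac{X_t}{f'}\int_0^\infty X_\tau'\,\theta(\tau)\di m(\tau)\Big).
$$
By Lemma~\ref{LM_PMP}\,(ii), $J$ is real-analytic on $(0,\infty)$. By \eqref{EQ_Jacobi}, it vanishes on $(0,T)$. So $J\equiv0$. Since $a$ has a positive lower bound on $[T,\infty)$, \eqref{EQ_Jacobi} now gives $|\theta(t)|\le\mathrm{const}\int_T^t|\theta|\di m$ for a.e.\ $t>T$. By Gronwall's lemma, $\theta=0$.

Now let $f$ be a global maximizer. Since $h\mapsto e^Th\circ\varphi_T$ maps $\cS$ into $\cS$ and $f^{[T]}$ to $f$, the function $f^{[T]}$ maximizes $\re L^{[T]}$. Let $g$ be any maximizer of $\re L^{[T]}$. By Theorems~\ref{TH_Schiffer} and~\ref{TH_Loewner}, $g$ is generated by a control. The function $e^Tg\circ\varphi_T$ maximizes $\re L$, so its control is real-analytic on $(0,\infty)$. This control equals $\kappa$ on $(0,T)$, and hence everywhere. Thus $e^Tg\circ\varphi_T=f$ and $g=f^{[T]}$.
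\end{proof}

\begin{proposition}\label{PR_unique}
Let $(L,f)$ be non-degenerate. Let $(L_n,f_n)$ and $(L_n,g_n)$ be critical pairs with $L_n\to L$, $f_n\to f$ and $g_n\to f$. Then $f_n=g_n$ for all large $n$.
\end{proposition}

\begin{proof}
The form $B$ is positive definite, and it is a compact perturbation of the coercive form $\int a\theta^2\di m$. Hence $B(\theta)\ge c\|\theta\|^2$ for some $c>0$.

Mark the objects associated with $(L_n,f_n)$ by the index $n$. By Theorem~\ref{TH_Loewner}\,(iii) and the uniqueness of the chain starting at $f$, the chains of $f_n$ converge to $(f_t)$. So $\varphi_{n,t}\to\varphi_t$ for each $t$. The convergence is locally uniform in $(t,z)$, because \eqref{EQ_Loewner} gives a Lipschitz bound in $t$ independent of $n$. Together with \eqref{EQ_tail}, this shows that $\Ham_n\to\Ham$ uniformly on $[0,\infty]\times\T$, along with the first two derivatives in $\arg\lambda$.

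By Lemma~\ref{LM_PMP}, $\kappa_n(t)$ minimizes $\Ham_n(t,\cdot)$, while $\kappa(t)$ is the only minimum point of $\Ham(t,\cdot)$ for each $t\in[0,\infty]$. By compactness, $\kappa_n\to\kappa$ uniformly. It follows that $a_n\to a$ uniformly, and that $K_n\to K$ pointwise and boundedly, hence in $L^2(m\times m)$. Therefore $B_n(\theta)\ge\frac c2\|\theta\|^2$ for large $n$.

The same argument applies to $(L_n,g_n)$. In particular, $g_n$ is generated by $\kappa_ne^{i\theta_n}$ with $\|\theta_n\|_\infty\to0$. Applying Lemma~\ref{LM_second} to each of the two pairs, we obtain for large $n$
$$
\re L_n(f_n-g_n)\ge\tfrac c4\|\theta_n\|^2,\qquad\re L_n(g_n-f_n)\ge\tfrac c4\|\theta_n\|^2.
$$
Adding these inequalities gives $\theta_n=0$.
\end{proof}

\section{Proofs of the main results}

We start with Theorem~\ref{TH_open}, whose proof is a model for that of Theorem~\ref{TH_angle}.

\begin{proof}[Proof of Theorem~\ref{TH_open}]
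Clearly, (iii) implies (ii). To deduce (i) from (ii), take $\gamma_n(s):=\gamma((1+1/n)s)$.

Assume (i). Then $f:=f_\Gamma$ has the form $\tilde f^{[T]}$ for some support point $\tilde f$ and some $T>0$. By Proposition~\ref{PR_trunc}, there is a functional $L$ such that $(L,f)$ is non-degenerate and $f$ is the only maximizer of $\re L$. By Lemma~\ref{LM_real}, we may take $L=\Lambda_{f,P}$ with $P:=P_{L,f}$.

Let $\Gamma_n\to\Gamma$ and $f_n:=f_{\Gamma_n}$, normalized as in Remark~\ref{RM_conv}. The function $\omega$ of the pair $(L,f)$ is holomorphic near $[0,1]$ except for a simple pole at $0$. Hence
$$
P_n(\gamma_n(s)):=\omega(s)\,\gamma_n(s)^2/\gamma_n'(s)^2
$$
defines a holomorphic function $P_n$ with $P_n(0)=0$. Put $L_n:=\Lambda_{f_n,P_n}$. Then $(L_n,f_n)$ is critical, and $L_n\to L$ by Remark~\ref{RM_conv}.

Let $g_n$ be any maximizer of $\re L_n$. Every limit point of $(g_n)$ maximizes $\re L$, so $g_n\to f$. The pairs $(L_n,g_n)$ are critical by Theorem~\ref{TH_Schiffer}. By Proposition~\ref{PR_unique}, $g_n=f_n$ for large $n$. Since the maximizers $g_n$ were chosen arbitrarily, (iii) follows.
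\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_angle}]
\textit{Step 1: the unperturbed problem.} We recall the classical proof of Goluzin's rotation theorem, because we need its equality case. Let $g$ be generated by a control $\kappa$, and let $0<r:=|z_0|<1/\sqrt2$. Put $u:=\varphi_t(z_0)/\kappa(t)$ and $\rho:=|u|$. By \eqref{EQ_Loewner},
$$
\partial_t\log\varphi_t'(z_0)=1-\frac2{(1-u)^2},\qquad\partial_t\log\rho=-\frac{1-\rho^2}{|1-u|^2}.
$$
Since $|\arg(1-u)|\le\arcsin\rho<\pi/4$, it follows that
\begin{equation}\label{EQ_rot}
\arg g'(z_0)=\int_0^r\frac{2\sin\big(2\arg(1-u)\big)}{\rho(1-\rho^2)}\di\rho\le4\arcsin r.
\end{equation}
Equality holds if and only if $u=\rho e^{-i\arccos\rho}$ a.e. Through \eqref{EQ_Loewner}, this condition determines $\varphi_t(z_0)$, and hence $\kappa$ and $g$. By density and symmetry, $|\arg g'(z_0)|\le4\arcsin r$ on all of $\cS$.

Put $\beta:=\arcsin r$, $b:=ie^{-i\beta}$, and
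$$
q_r(z):=\frac{z(1-rz)}{(1-bz)^2},\qquad\text{so that}\quad q_r'(z)=\frac{1-\bar bz}{(1-bz)^3}.
$$
This function is a quadratic polynomial in $1/(1-bz)$ whose critical point corresponds to $z=b\in\T$. It belongs to $\cS$ and omits the half-line with tip $i/(4\cos\beta)$ and direction $ie^{2i\beta}$. This half-line is parametrized by
$$
\gamma(s)=c\,(1-e^{4i\beta s}),\qquad c:=1/q_r(r)=e^{-2i\beta}/r.
$$
Since $q_r'(r)=e^{4i\beta}/(1-r^2)$, it is $q_r$ that gives equality in \eqref{EQ_rot} for $z_0=r$.

Let $L_r(h):=-ih'(r)/q_r'(r)$. By \eqref{EQ_rot}, $q_r$ is a local maximizer of $\re L_r$. From \eqref{EQ_P} we find $P_{L_r,q_r}(x)=-i\big(1-c^2/(x-c)^2\big)$, whence
\begin{equation}\label{EQ_Pbase}
P_{L_r,q_r}(\gamma(s))=2\sin(4\beta s)\,e^{-4i\beta s},\qquad\omega(s)=16\beta^2\cot(2\beta s).
\end{equation}
So $(L_r,q_r)$ is regular.

This pair is also non-degenerate. To see this, take $\tilde r\in(r,1/\sqrt2)$ and apply Proposition~\ref{PR_trunc} to $(L_{\tilde r},q_{\tilde r})$, choosing $T$ so that $z_0:=\varphi_T(\tilde r)$ has modulus $r$. The control of $g:=q_{\tilde r}^{[T]}$ satisfies the equality condition in \eqref{EQ_rot} at $z_0$, and $L_{\tilde r}^{[T]}(h)=-ih'(z_0)/g'(z_0)$. Hence the resulting non-degenerate pair is a rotation of $(L_r,q_r)$. A rotation multiplies all controls by the same constant, so by \eqref{EQ_second} it does not change $B$.

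From now on, $r:=\sin(\pi/8)$, $f:=q_r$, and $L:=L_r$. Then
$$
L(h)=-(1-r^2)h'(r).
$$
We have $\re L(g)\le0$ on $\cS$, with equality only if $\arg g'(r)=\pm\pi/2$. All maximizers are generated by controls, by Theorems~\ref{TH_Schiffer} and~\ref{TH_Loewner}. So there are exactly two of them, $f$ and $f^*(z):=\overline{f(\bar z)}$. By symmetry, $(L,f^*)$ is non-degenerate as well. A direct computation gives
\begin{equation}\label{EQ_star}
1/f-1/f^*=2(\bar b-b)=\gamma(1).
\end{equation}

\textit{Step 2: a pair of Schiffer equations.} After a rotation and dilations, we may assume that $\gamma_n\to\gamma=c\,(1-e^{i\pi s/2})$ and that $f_n:=f_{\Gamma_n}$ omits $\Gamma_n$. Put $x_n:=\gamma_n(1)$, and define $f_n^*\in\cS$ by the omitted-value transformation
$$
1/f_n^*:=1/f_n-x_n,
$$
cf.~\cite{DLS}. This function omits the slit parametrized by $\gamma_n(1-s)-x_n$. We have $f_n\to f$ and, by \eqref{EQ_star}, $f_n^*\to f^*$. Let
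$$
\alpha_n(s):=\im\log\frac{s\,\gamma_n'(s)}{\gamma_n(s)},\qquad
\alpha_n^*(s):=\im\log\frac{(1-s)\,\gamma_n'(s)}{x_n-\gamma_n(s)},\qquad0\le s\le1.
$$
These are the radial angles of the two slits at corresponding points. They extend holomorphically to a fixed neighbourhood of $[0,1]$, where they converge uniformly:
\begin{equation}\label{EQ_angles}
\alpha_n(s)\to\pi s/4,\qquad\alpha_n^*(s)\to\pi(s-1)/4.
\end{equation}
Moreover, $\alpha_n(0)=\alpha_n^*(1)=0$ and $\alpha_n(1)=\pi/4$.

The asymptote of $\Gamma_n$ has direction $1/\gamma_n'(0)$, and the tangent at the tip has direction $\gamma_n'(1)/x_n^2$. The angle between them is $\alpha_n^*(0)+\alpha_n(1)$. So for large $n$, the condition in the theorem reads
\begin{equation}\label{EQ_parallel}
\alpha_n^*(0)=-\pi/4.
\end{equation}

For any functional $L_n$, write $P_n:=P_{L_n,f_n}$. By \eqref{EQ_P},
\begin{equation}\label{EQ_diff}
L_n(f_n)-L_n(f_n^*)=P_n(x_n),\qquad P_{L_n,f_n^*}(x-x_n)=P_n(x)-P_n(x_n).
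\end{equation}
Hence $(L_n,f_n)$ and $(L_n,f_n^*)$ are critical if and only if, respectively,
\begin{equation}\label{EQ_two}
(P_n\circ\gamma_n)\,e^{2i\alpha_n}\ge0,\qquad\big(P_n\circ\gamma_n-P_n(x_n)\big)e^{2i\alpha_n^*}\ge0\qquad\text{on }[0,1].
\end{equation}

\textit{Step 3: necessity.} This is the elementary half of the theorem, for which we claim no novelty. Let $f_n$ maximize $\re L_n$, with $L_n$ non-constant on $\cS$. The first inequality in \eqref{EQ_two} at $s=1$ gives $P_n(x_n)=-i\mu$ with $\mu\ge0$. By \eqref{EQ_diff}, $f_n^*$ is also a maximizer, so the second inequality holds too. If $\mu=0$, then $e^{2i(\alpha_n-\alpha_n^*)}=1$ wherever $P_n\circ\gamma_n\ne0$, which contradicts \eqref{EQ_angles} for large $n$. So $\mu>0$, and the second inequality at $s=0$ gives \eqref{EQ_parallel}.

\textit{Step 4: sufficiency.} Suppose that the assertion fails. Passing to a subsequence, we may assume that for all $n$, \eqref{EQ_parallel} holds but $f_n$ is not a support point. For large $n$, define $P_n$ by
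\begin{equation}\label{EQ_Pn}
P_n\circ\gamma_n:=\frac{2\cos2\alpha_n^*}{\sin2(\alpha_n-\alpha_n^*)}\,e^{-2i\alpha_n}.
\end{equation}
By \eqref{EQ_angles}, the right-hand side is holomorphic near $[0,1]$ and converges there to $2\sin(\pi s/2)e^{-i\pi s/2}$. By \eqref{EQ_Pbase}, this limit is $P_{L,f}\circ\gamma$. Expanding $\sin2(\alpha_n-\alpha_n^*)$ shows that
\begin{equation}\label{EQ_Pn2}
P_n\circ\gamma_n+2i=\frac{2\cos2\alpha_n}{\sin2(\alpha_n-\alpha_n^*)}\,e^{-2i\alpha_n^*}.
\end{equation}
Thus $P_n(0)=0$ by \eqref{EQ_parallel}, and $P_n(x_n)=-2i$ because $\alpha_n(1)=\pi/4$. By Lemma~\ref{LM_real} and Remark~\ref{RM_conv}, there are functionals $L_n\to L$ with $P_{L_n,f_n}=P_n$.

By \eqref{EQ_angles}, for large $n$ both angles increase on $[0,1]$: $\alpha_n$ from $0$ to $\pi/4$, and $\alpha_n^*$ from $-\pi/4$ to $0$. So the fractions in \eqref{EQ_Pn} and \eqref{EQ_Pn2} are non-negative, and both inequalities \eqref{EQ_two} hold. Hence $(L_n,f_n)$ and $(L_n,f_n^*)$ are both critical. Moreover, $\re L_n(f_n)=\re L_n(f_n^*)$ by \eqref{EQ_diff}.

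Let $g_n$ maximize $\re L_n$. For large $n$, $L_n$ is non-constant on $\cS$, so $(L_n,g_n)$ is critical. By Step~1, a subsequence of $(g_n)$ converges to $f$ or to $f^*$. Proposition~\ref{PR_unique} then gives $g_n=f_n$ or $g_n=f_n^*$ for large $n$ in this subsequence. In either case $f_n$ maximizes $\re L_n$, a contradiction.

It remains to consider \eqref{EQ_example}. The values of this function and of its derivative at $s=0$ and $s=1$ do not depend on $\varepsilon$. So the radial angle at the tip is $\pi/4$ and \eqref{EQ_parallel} holds. If the slit were a half-line, it would coincide with $\Gamma_0$, since it has the same tip and the same tangent there. This is impossible for small $\varepsilon\ne0$, because $|\gamma(\frac12)-1|\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH_wind}]
By uniform approximation, we may assume that $\phi=\psi+\pi$, where $\psi$ is a real trigonometric polynomial with $\psi(0)=0$. Write $R=e^{2T}$. All constants below depend only on $\psi$. We use the coordinate $\xi$ in the strip $|\im\xi|<\pi/2$ given by $z=\tanh(\xi/2)$, so that $k(z)=(e^{2\xi}-1)/4$. Put $r_s:=\tanh(sT/2)$.

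We first construct a comparison function. Let
$$
\Psi(\xi):=2\xi+i\psi(\xi/T)-C\xi/T^2.
$$
In the strip, $\psi'(\xi/T)$ is bounded and its imaginary part is $O(1/T)$. So if $C$ is a sufficiently large constant, then $|\Psi'-1|<1$ there for all large $T$. By convexity,
$$
\Psi(\xi_1)-\Psi(\xi_2)=u\,(\xi_1-\xi_2),\qquad\text{where }|u-1|<1,\text{ i.e., }\re(1/u)>\tfrac12.
$$
If this difference equals $2\pi in$ with $n\in\mathbb Z$, then $|\im(\xi_1-\xi_2)|\ge\pi|n|$, which forces $n=0$ and $\xi_1=\xi_2$. Hence $e^\Psi$ is univalent; for linear $\Psi$ this is Royster's criterion~\cite{Royster}. So $g:=(e^\Psi-1)/(2\Psi'(0))$, as a function of $z$, belongs to $\cS$, and
$$
g(r_s)/k(r_s)=e^{i\psi(s)}+O(1/T),\qquad1\le s\le4.
$$

Consider the functional
$$
L(h):=\int_1^4e^{-i\psi(s)}\frac{h(r_s)}{k(r_s)}\di s.
$$
Replacing $h$ by its Taylor polynomial of sufficiently high degree, we obtain a finite combination of coefficients $\widetilde L$ with $|\widetilde L-L|\le1/T$ on $\cS$. It is non-constant on $\cS$, since $\widetilde L(g)=3+O(1/T)$ and $\widetilde L(z)=O(1/T)$. Let $f$ maximize $\re\widetilde L$, and put $y(s):=\log\big(f(r_s)/k(r_s)\big)$, with $y(0)=0$. Then
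\begin{equation}\label{EQ_deficit}
\int_1^4\big(1-\re e^{y(s)-i\psi(s)}\big)\di s=O(1/T).
\end{equation}
Since $|f'/f|\le k'/k$ on $(0,1)$, the function $\re y$ is non-increasing and non-positive. So the integrand in \eqref{EQ_deficit} is non-negative, and on $[3,4]$ it is at least $1-e^{\re y(3)}$. It follows that $\re y(3)=O(1/T)$.

Next we estimate the oscillation of $y$, by a variant of the argument behind Bazilevich's inequality, cf.~\cite[Chapter~5]{Duren}. Write
$$
\log\frac{1/f(z)-1/f(\zeta)}{1/z-1/\zeta}=-\sum_{j,l\ge1}\frac{G_{jl}}{\sqrt{jl}}\,z^j\zeta^l.
$$
By the Grunsky inequalities, $G=(G_{jl})$ is a contraction on $\ell^2$. For the Koebe function it is the identity $I$. With $v_s:=(r_s^j/\sqrt j)_{j\ge1}$, we thus have
$$
\big\langle(I-G)v_3,v_s\big\rangle=\log\frac{1/f(r_s)-1/f(r_3)}{1/k(r_s)-1/k(r_3)}.
$$
For $0\le s\le5/2$, the right-hand side is $-y(s)+O(e^{-T})$, because $f(r_s)/f(r_3)$ and $k(r_s)/k(r_3)$ are $O(e^{-T})$. Letting $s\to3$ instead, and using $\|G\|\le1$, we get
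\begin{align*}
\|(I-G)v_3\|_{\ell^2}^2&\le2\re\big\langle(I-G)v_3,v_3\big\rangle\\
&=2\log\Big|\frac{f'(r_3)\,k(r_3)^2}{k'(r_3)\,f(r_3)^2}\Big|\le-2\re y(3)=O(1/T).
\end{align*}
Also, $\|v_s-v_\sigma\|_{\ell^2}^2=2\log\cosh\big(T(s-\sigma)/2\big)\le T|s-\sigma|$. By the Cauchy--Schwarz inequality,
$$
|y(s)-y(\sigma)|=O\big(|s-\sigma|^{1/2}+e^{-T}\big),\qquad s,\sigma\in[0,5/2].
$$
Together with \eqref{EQ_deficit} and $|e^y|\le1$, this shows that $e^{y-i\psi}\to1$ uniformly on $[1,5/2]$ as $T\to\infty$.

It remains to locate the slit. For $s\in[1,2]$, consider the functions
$$
\Phi_s(\xi):=R^{-s}e^{-i\psi(s)}f\big(\tanh\tfrac{\xi+sT}2\big),\qquad|\im\xi|<\pi/2.
$$
By the growth theorem they are locally bounded, uniformly in $s$ and $T$. By what we have just proved, $\Phi_s(\xi)\to e^{2\xi}/4$ for each real $\xi\ge0$, uniformly in $s$. By Vitali's theorem, the convergence is locally uniform in the strip, again uniformly in $s$. The limit maps the strip conformally onto $\C\setminus(-\infty,0]$. We may assume that $\varepsilon<\pi$. Then, for large $T$, the image of each $\Phi_s$ contains the arc $\{e^{i\vartheta}:|\vartheta|\le\pi-\varepsilon\}$.

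The slit of $f$ has strictly increasing modulus, and its tip lies in $\overline\D$. So it has exactly one point $w(s)$ of modulus $R^s$, depending continuously on $s$. Since $f$ does not take the value $w(s)$, the argument of $w(s)$ differs from $\psi(s)+\pi=\phi(s)$ by less than $\varepsilon$ modulo $2\pi$. By continuity, one branch of the argument serves for all $s\in[1,2]$.
\end{proof}

\end{document}
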